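\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\gee}{\mathcal{G}}
\newcommand{\eff}{\mathcal{F}}
\newcommand{\PoA}{{\rm PoA}}
\newcommand{\PoS}{{\rm PoS}}
\newcommand{\PoP}{{\rm PoP}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\smallskip\emph{Proof of #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{The Exact Anarchy--Stability Frontier of\\ General Maximum Coverage Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a maximum coverage game, utilities that improve the worst equilibrium can
damage the best one. Ramaswamy, Paccagnan and Marden determined this trade-off
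when every agent selects a single resource, and obtained an upper bound for
arbitrary action sets. We determine the Pareto frontier between the price of
anarchy and the price of stability for arbitrary action sets and every number
of agents, together with distribution rules that attain it. With three or more
agents, the earlier bound is tight up to a price of anarchy of $3/5$, and is
unattainable strictly between $3/5$ and the optimal price of anarchy. Our second
result gives the price of stability of every distribution rule. For each fixed
number of agents it equals the worst-case efficiency of a potential maximizer,
and is therefore computed by an explicit linear program.
\end{abstract}

\section{Introduction}

One way to control a multiagent system is to give each agent a local utility
function and let the agents settle at an equilibrium. The designer then has two
guarantees to consider. The \emph{price of anarchy} bounds the efficiency of all
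equilibria, and the \emph{price of stability} bounds that of the best one. This
leads to two questions:
\begin{enumerate}
\item[(i)] Which pairs of guarantees can a single design deliver?
\item[(ii)] Given a design, how can its price of stability be computed?
\end{enumerate}
We answer both for the covering games of Gairing \cite{gairing}, in which each
agent picks a set of resources and the system collects the value of the
resources that are covered.

With at most $n$ agents, the best possible price of anarchy is
\cite{gairing,rpm}
\[
\alpha_n=1-\Big(\frac1{(n-1)(n-1)!}+\sum_{i=0}^{n-1}\frac1{i!}\Big)^{-1},
\]
which decreases to $\alpha_\infty=1-1/e$. Ramaswamy, Paccagnan and Marden
\cite[Theorem IV.1]{rpm} proved that a design with price of anarchy at least
$\alpha>1/2$ has price of stability at most
\begin{equation}\label{eq:Z}
Z(\alpha,n)=\Big(1+\sup_{1\le j<n} j\,j!\Big(1-\Big(\frac1\alpha-1\Big)
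\sum_{i=1}^j\frac1{i!}\Big)\Big)^{-1}.
\end{equation}
They also proved that this value is attained in \emph{single-selection} games,
where all actions are singletons. That proof moves agents along chains of
resources, and does not apply to larger actions.

\head{Our Contribution.}
Theorem~\ref{thm:main} removes the single-selection hypothesis and gives the
exact frontier for every $n$, finite or infinite, and every feasible $\alpha$.
For $n\ge3$ the frontier equals $Z(\alpha,n)$ when $1/2<\alpha\le3/5$, and lies
strictly below it when $3/5<\alpha<\alpha_n$. In the latter range it is attained
by a new one-parameter family of distribution rules that starts at Gairing's rule.

To limit the price of stability one needs games in which \emph{every} equilibrium
is inefficient. Theorem~\ref{thm:pos} supplies them. Its proof converts any game
with an inefficient potential maximizer into a game with the same number of
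agents, a unique equilibrium, and almost the same inefficiency.

\head{Related Work.}
The closest work is \cite{rpm}. Chandan, Paccagnan and Marden \cite{cpm} later
studied the same trade-off for taxes in congestion games. They give upper and
lower bounds on the frontier that agree at its endpoints but not in general.
Other trade-offs are known for scheduling mechanisms \cite{fgl}, and between the
price of anarchy and one round of best responses in covering games \cite{konda}.
The price of anarchy alone is well understood \cite{gairing,pm,pcm}, and has
recently been studied under communication constraints \cite{sb}.

We borrow several ideas. The classification of resources by type is the one used
for the price of anarchy in \cite{pcm}. Adding the equilibrium inequalities to a
potential inequality is the method of Christodoulou and Koutsoupias \cite{ck};
Christodoulou and Gairing \cite{cg} used it, with matching instances, to find the
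price of stability of polynomial congestion games. The efficiency of potential
optimizers is studied as a separate metric in \cite{km}, and the bounds of
\cite{cpm} apply to that metric as well. Random group deviations from a potential
optimizer are used in \cite{mam}. Finally, the construction in the Appendix was
suggested by spatial coupling in coding theory \cite{yedla}, where a pinned
boundary drives coupled copies of a system to the global optimum of a potential.

\head{Organization.}
Section~\ref{sec:model} gives the model. Section~\ref{sec:prelim} constructs the
distribution rules and proves their guarantees. Section~\ref{sec:tradeoff} states
the two theorems and shows that these rules are optimal. The Appendix proves
Theorem~\ref{thm:pos}.

\head{Notation.}
We write $[n]=\{1,\dots,n\}$, $\one[\cdot]$ for an indicator, and $\Bin(k,p)$ for
a binomial random variable. Throughout, $q=1-p$. When $n=\infty$, a range such as
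$j\le n$ refers to finite $j$.

\section{Model and Performance Metrics}\label{sec:model}

\subsection{Covering problems}
An instance consists of a finite set $\mathcal R$ of resources with values
$v_r\ge0$, and finitely many agents with nonempty action sets
$\mathcal A_i\subseteq2^{\mathcal R}$. For an allocation $a=(a_i)_i$, let $|a|_r$
be the number of agents with $r\in a_i$. The welfare is
$W(a)=\sum_{r:|a|_r\ge1}v_r$. We denote a welfare maximizer by $a^{\rm opt}$ and
assume $W(a^{\rm opt})>0$. The \emph{efficiency} of $a$ is $W(a)/W(a^{\rm opt})$.

\subsection{The induced games}
Let $\eff$ be the set of \emph{distribution rules}, that is, functions
$f:\{1,2,\dots\}\to\mathbb R$ with $f(1)=1$. We assume neither monotonicity nor
nonnegativity. A rule defines the utilities $U_i(a)=\sum_{r\in a_i}v_rf(|a|_r)$.
Put $F(j)=\sum_{i=1}^jf(i)$, with $F(0)=0$, and
\[
\Phi(a)=\sum_rv_rF(|a|_r).
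\]
A unilateral deviation changes the deviator's utility and the potential $\Phi$ by
the same amount \cite{rosenthal}. Hence every maximizer of $\Phi$ is a pure Nash
equilibrium, which we call an equilibrium for short.

For a game $G$, let $\PoA(G)$ and $\PoS(G)$ be the least and the greatest
efficiency of an equilibrium. Let $\PoP(G)$ be the least efficiency of a maximizer
of $\Phi$, so that $\PoA(G)\le\PoP(G)\le\PoS(G)$. We write $\gee_f^n$ for the class
of all games with rule $f$ and at most $n$ agents, and
$\gee_f^\infty=\bigcup_n\gee_f^n$. Each metric is extended to a class by taking
the infimum over its games. Only $f(1),\dots,f(n)$ matter for $\gee_f^n$.

\section{Preliminary Results}\label{sec:prelim}

Fix $2\le n\le\infty$. For a rule $f$, define
\[
\chi_j=jf(j)-f(j+1)\quad(1\le j<n),\qquad \chi_n=(n-1)f(n)\quad(n<\infty).
\]
Telescoping gives
\begin{equation}\label{eq:tele}
\frac{f(j+1)}{j!}=1-\sum_{i=1}^j\frac{\chi_i}{i!}\quad(j<n),\qquad
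\sum_{i=1}^{n-1}\frac{\chi_i}{i!}+\frac{\chi_n}{(n-1)(n-1)!}=1\quad(n<\infty).
\end{equation}
The first lemma is known for nonnegative rules \cite{gairing,pm,rpm}. We include
a proof that covers all of $\eff$.

\begin{lemma}\label{lem:nec}
If $f\in\eff$ and $\PoA(\gee_f^n)\ge\alpha>0$, then $\chi_j\le1/\alpha-1$ for all
$j\le n$. In particular, $\alpha\le\alpha_n$.
\end{lemma}

\pf{Lemma~\ref{lem:nec}}
It suffices to treat finite $n$, and we may assume $\chi_j>0$. For $j<n$, take
$j+1$ agents and resources $r_1,\dots,r_{j+1}$ of value $1$. Agent $i$ selects
either all of them except $r_i$, or $r_i$ together with a private resource of value
$\chi_j$. The first actions form an equilibrium of welfare $j+1$, while the second
actions give $(j+1)(1+\chi_j)$. For $j=n$, let $n$ agents choose between a common
resource of value $1$ and private resources of value $f(n)$. It is an equilibrium
for all to use the common resource, while welfare $1+\chi_n$ is feasible. The last
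claim follows from \eqref{eq:tele}.
\done

Suppose that each agent has two designated actions, labelled $0$ and $1$. A
resource has \emph{type} $\tau=(k,x,l)$ if $k$ agents have it in action $0$ only,
$x$ agents in both actions, and $l$ agents in action $1$ only. Let each agent
switch from $0$ to $1$ independently with probability $p$. The load of the resource
is then $X_\tau=x+\Bin(k,q)+\Bin(l,p)$, with independent binomials. We define
\begin{equation}\label{eq:D}
D_\tau(p)=\frac{F(k+x)-\E F(X_\tau)}{p}.
\end{equation}
This is a polynomial of degree less than $k+l$, with
\[
D_\tau(0)=kf(k+x)-lf(k+x+1),\qquad D_\tau(1)=F(k+x)-F(x+l),
\]
where terms with a zero coefficient are omitted.

\begin{lemma}\label{lem:suff}
Let $f\in\eff$ be nonnegative and nonincreasing, and let $\kappa\in[0,1]$. Then
\[
\PoA(\gee_f^n)\ge\frac1{1+\sup_{j\le n}\chi_j},\qquad
\PoP(\gee_f^n)\ge\frac1{1+\sup_{j\le n}\{(1-\kappa)\chi_j+\kappa(F(j)-1)\}}.
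\]
\end{lemma}

\pf{Lemma~\ref{lem:suff}}
Let $a$ be an equilibrium. Label $a_i$ by $0$ and $a_i^{\rm opt}$ by $1$. For a
resource of type $\tau=(k,x,l)$, put $j=k+x$ and $\omega=\one[x+l\ge1]$. If $j=0$,
then $\omega+D_\tau(0)\le0$ and $\omega+D_\tau(1)\le0$. If $j\ge1$, then
\[
\omega+D_\tau(0)\le1+\chi_j,\qquad\omega+D_\tau(1)\le F(j).
\]
The second inequality holds because $F(x+l)\ge\omega$. In the first, $l\ge1$
forces $j<n$ and $D_\tau(0)\le\chi_j$. If instead $l=0$, the left side is at most
$1+(j-1)f(j)\le1+\chi_j$, whether or not $x=0$.

Writing $\tau(r)$ for the type of $r$, we have
\[
\sum_rv_rD_{\tau(r)}(0)=\sum_i\big(U_i(a)-U_i(a_i^{\rm opt},a_{-i})\big)\ge0,
\qquad\sum_rv_rD_{\tau(r)}(1)=\Phi(a)-\Phi(a^{\rm opt}).
\]
Summing the bounds on $\omega+D_\tau(0)$ with weights $v_r$ proves the first claim.
If $a$ maximizes $\Phi$, both sums above are nonnegative. Summing the bounds on
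$\omega+(1-\kappa)D_\tau(0)+\kappa D_\tau(1)$ then proves the second.
\done

Our rules make the expression in the second supremum constant for $j\ge2$. They
are built from a continued fraction. For finite $n\ge3$ and $\sigma\ge0$, set
\begin{equation}\label{eq:rho}
\rho_n(\sigma)=1,\qquad
\rho_j(\sigma)=\frac{j}{j+2+\sigma-\rho_{j+1}(\sigma)}\quad(2\le j<n).
\end{equation}
The dependence on $n$ is suppressed. For $n=\infty$ we use the limit given by the
next lemma.

\begin{lemma}\label{lem:rho}
The following properties hold.
\begin{enumerate}
\item[(i)] For fixed $j$, $\rho_j(\sigma)$ is nonincreasing in $n$ and converges,
uniformly in $\sigma$, to $I_{j+1}/I_j$, where
$I_j=\int_0^1u^{j-1}(1-u)^\sigma e^{-u}\,du$. The limits satisfy the recursion in
\eqref{eq:rho}.
\item[(ii)] For $3\le n\le\infty$ we have $0<\rho_j\le1$, and all difference
quotients of
\[
\psi(\sigma):=2/\rho_2(\sigma)=4+\sigma-\rho_3(\sigma)
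\]
lie in $[1,4/3]$. In particular, $\rho_2$ decreases continuously and strictly to
$0$ as $\sigma\to\infty$.
\item[(iii)] We have $\rho_2\le2/3$, and $\rho_2\le8/13<5/8$ if $n\ge4$.
\end{enumerate}
\end{lemma}

\pf{Lemma~\ref{lem:rho}}
On $[0,\infty)$, the map $z\mapsto j/(j+1+z)$ takes values in $(0,1)$, is
decreasing, and is $\frac14$-Lipschitz. The recursion applies it to
$z=1+\sigma-\rho_{j+1}$. By downward induction, $\rho_j$ lies in $(0,1]$, is
nonincreasing in $n$ and in $\sigma$, and is $\frac13$-Lipschitz in $\sigma$.

Integrating the derivative of $u^j(1-u)^{\sigma+1}e^{-u}$ over $[0,1]$ gives
$jI_j-(j+2+\sigma)I_{j+1}+I_{j+2}=0$. So the ratios $I_{j+1}/I_j\in(0,1)$ obey the
same recursion, and $|\rho_j-I_{j+1}/I_j|\le4^{j-n}$. This proves (i) and (ii).
Part (iii) follows because $\rho_2(0)$ equals $2/3$ for $n=3$ and $8/13$ for $n=4$.
\done

For $3\le n\le\infty$ and $\theta\ge0$, define the positive nonincreasing rule
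\begin{equation}\label{eq:ftheta}
f_\theta(1)=1,\qquad f_\theta(2)=\frac1{3-\rho_2(\theta)},\qquad
f_\theta(j+1)=\rho_j(\theta)f_\theta(j)\quad(2\le j<n).
\end{equation}

\begin{proposition}\label{prop:rule}
Let $3\le n\le\infty$ and $3/5<\alpha\le\alpha_n$. There is a unique $\theta\ge0$
with
\begin{equation}\label{eq:theta}
\rho_2(\theta)=\frac{5\alpha-3}{2\alpha-1},
\end{equation}
and $\theta>0$ if $\alpha<\alpha_n$. The rule $f=f_\theta$ satisfies
\[
\PoA(\gee_f^n)\ge\alpha,\qquad
\PoS(\gee_f^n)\ge\PoP(\gee_f^n)\ge\frac{\alpha(1+\theta)}{1+\theta(3\alpha-1)}.
\]
\end{proposition}

\pf{Proposition~\ref{prop:rule}}
For any $\theta\ge0$, take $f=f_\theta$ and write
\begin{equation}\label{eq:param}
\rho=\rho_2(\theta),\qquad t=\frac1{3-\rho},\qquad\chi=1-t=(2-\rho)t,\qquad
m=\frac{\chi+\theta t}{1+\theta}.
\end{equation}
Then $\chi_1=\chi_2=\chi$, and $\chi_j=(j-\rho_j(\theta))f(j)$ for $2\le j\le n$.
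By \eqref{eq:rho}, for $2\le j<n$,
\[
\chi_{j+1}-\chi_j+\theta f(j+1)
=f(j+1)\big(j+2+\theta-\rho_{j+1}(\theta)-j/\rho_j(\theta)\big)=0.
\]
Therefore
\begin{equation}\label{eq:const}
\chi_j+\theta(F(j)-1)=(1+\theta)m\qquad(2\le j\le n).
\end{equation}
For $j=1$ the left side is $\chi\le(1+\theta)m$. Since $F$ increases, we also get
$\chi_j\le\chi$ for all $j$. Lemma~\ref{lem:suff} with $\kappa=\theta/(1+\theta)$
gives $\PoA(\gee_f^n)\ge1/(1+\chi)$ and $\PoP(\gee_f^n)\ge1/(1+m)$.

At $\theta=0$ all the $\chi_j$ equal $\chi$, so \eqref{eq:tele} gives
$1/(1+\chi)=\alpha_n$; for $n=\infty$, let $j\to\infty$ in the first identity.
By Lemma~\ref{lem:rho}(ii), the quantity $1/(1+\chi)=(3-\rho)/(5-2\rho)$ decreases
continuously and strictly from $\alpha_n$ towards $3/5$ as $\theta$ grows. It equals
$\alpha$ exactly when \eqref{eq:theta} holds. In that case $t=2-1/\alpha$ and
$1/(1+m)=\alpha(1+\theta)/(1+\theta(3\alpha-1))$.
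\done

The rule $f_0$ is Gairing's rule, and $f_\theta$ tends to $(1,\frac13,0,0,\dots)$
as $\theta\to\infty$.

\section{The Trade-off for Arbitrary Action Sets}\label{sec:tradeoff}

\subsection{Characterizing the Frontier}

Our main result shows that the guarantees of Proposition~\ref{prop:rule} cannot be
improved. Part (i) is due to \cite{rpm} and is listed to complete the range.

\begin{theorem}\label{thm:main}
Let $2\le n\le\infty$ and $0<\alpha\le\alpha_n$. The maximum
\[
Y(\alpha,n)=\max_{f\in\eff:\ \PoA(\gee_f^n)\ge\alpha}\PoS(\gee_f^n)
\]
exists and is given as follows.
\begin{enumerate}
\item[(i)] If $\alpha\le1/2$, then $Y(\alpha,n)=1$, attained by $(1,0,0,\dots)$.
\item[(ii)] If $1/2<\alpha\le3/5$, or if $n=2$ and $\alpha>1/2$, then
$Y(\alpha,n)=\alpha/(3\alpha-1)=Z(\alpha,n)$, attained by
$(1,2-1/\alpha,0,0,\dots)$.
\item[(iii)] If $n\ge3$ and $\alpha>3/5$, then
\[
Y(\alpha,n)=\frac{\alpha(1+\theta)}{1+\theta(3\alpha-1)},
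\]
attained by $f_\theta$, where $\theta$ is the solution of \eqref{eq:theta}.
\item[(iv)] If $n\ge3$ and $3/5<\alpha<\alpha_n$, then $Y(\alpha,n)<Z(\alpha,n)$.
\end{enumerate}
\end{theorem}

For three agents, $\rho_2(\theta)=2/(3+\theta)$ and Part (iii) reads
\[
Y(\alpha,3)=\frac{2\alpha}{11\alpha-5},\qquad\frac35<\alpha\le\frac7{11}.
\]
With no bound on the number of agents, $\theta$ is determined by
\[
\frac{\int_0^1u^2(1-u)^\theta e^{-u}\,du}{\int_0^1u(1-u)^\theta e^{-u}\,du}
=\frac{5\alpha-3}{2\alpha-1}.
\]
For instance, $\theta=1$ corresponds to $\alpha=(e-2)/(3e-7)\approx0.622$. There
$Y(\alpha,\infty)=2/3$, whereas $Z(\alpha,\infty)=e-2\approx0.718$.

The proof rests on a characterization of the price of stability. To state it, let
$n$ be finite and put $M=n-1$. Every polynomial $P$ of degree at most $M$ has a
unique Bernstein expansion
\[
P=\sum_{b=0}^MP_b\binom Mbq^bp^{M-b}.
\]
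We write $P\succeq Q$ if $P_b\ge Q_b$ for all $b$. Multiplying by a power of
$p+q=1$ shows that $p^iq^j\succeq0$ whenever $i+j\le M$.

\begin{theorem}\label{thm:pos}
For every finite $n\ge2$ and every $f\in\eff$,
\[
\PoS(\gee_f^n)=\PoP(\gee_f^n)=1/V,
\]
where $V\in[1,\infty]$ is the value of the linear program
\begin{equation}\label{eq:LP}
\sup_{y\ge0}\ \sum_{\tau:\,x+l\ge1}y_\tau\qquad\text{subject to}\qquad
\sum_{\tau:\,k+x\ge1}y_\tau\le1,\qquad\sum_\tau y_\tau D_\tau\succeq0.
\end{equation}
Here $\tau=(k,x,l)$ ranges over the types with $1\le k+x+l\le n$.
\end{theorem}

The program has $O(n^3)$ nonnegative variables and $n+1$ constraints.
Theorem~\ref{thm:pos} is proved in the Appendix.

A small example shows how the first equality is used. Let $n=3$ and
$f=(1,\frac25,\frac15)$, which is $f_\theta$ for $\theta=1$ and $\alpha=5/8$. Take
nine resources $r_i,r_i',r_i''$, $i\in[3]$, of value $1$. Agent $i$ has action $0$
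equal to $\{r_j:j\ne i\}\cup\{r_1',r_2',r_3'\}$ and action $1$ equal to
$\{r_i,r_i',r_i''\}$. When $0,1,2,3$ agents play action $1$, the potential is
$9,9,8.6,9$ respectively. So the all-$0$ allocation maximizes the potential and has
efficiency $6/9$. This game also has an optimal equilibrium, but
Theorem~\ref{thm:pos} still yields $\PoS(\gee_f^3)\le2/3$. The expression
$\min_j1/(1+(j-1)f(j))$ of \cite[Theorem IV.2]{rpm}, proved there for
single-selection games, equals $5/7$. It is thus only an upper bound for general
games.

\subsection{Proof of Theorem~\ref{thm:main}}

For finite $n\ge3$ we use the types $(j,0,1)$, $2\le j<n$, and $(n-1,1,0)$. We
denote their polynomials by $D_2,\dots,D_n$ and their loads by
\[
X_j=\Bin(j,q)+\Bin(1,p)\quad(2\le j<n),\qquad X_n=1+\Bin(n-1,q).
\]
A superscript indicates the rule when needed.

\begin{lemma}\label{lem:key}
Let $n\ge3$ be finite, let $\theta\ge0$, and define $\rho,t,m$ by \eqref{eq:param}.
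If $f\in\eff$ satisfies $f(2)\ge t$ and $f(3)\ge\rho t$, then there is a probability
vector $(y_2,\dots,y_n)$ with $\sum_jy_jD_j\succeq m$.
\end{lemma}

We first deduce the theorem, and prove the lemma in the next subsection.

\emph{Parts (i) and (ii).} Let $t=\max\{0,2-1/\alpha\}$ and $f=(1,t,0,\dots)$. Then
$\chi_1=1-t$ and $\chi_j=0$ for $j\ge3$. If $n\ge3$, then $t\le1/3$ and
$\chi_2=2t\le1-t$. If $n=2$, then $\alpha\le2/3$ and $\chi_2=t\le1-t$.
Lemma~\ref{lem:suff} with $\kappa=1$ gives $\PoA(\gee_f^n)\ge\alpha$ and
$\PoS(\gee_f^n)\ge1/(1+t)$. This settles (i).

In (ii), every rule with price of anarchy at least $\alpha$ has $f(2)\ge t$ by
Lemma~\ref{lem:nec}. In \eqref{eq:LP}, give weight $1$ to the type $(1,1,0)$, for
which $D_\tau=f(2)$, and weight $t$ to $(0,0,1)$, for which $D_\tau=-1$. This gives
$\PoS(\gee_f^n)\le\PoS(\gee_f^2)\le1/(1+t)=\alpha/(3\alpha-1)$. In \eqref{eq:Z}, the
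term $j=1$ equals $t$ and any other terms are nonpositive, so $Y=Z$.

\emph{Part (iii).} Proposition~\ref{prop:rule} gives a rule that achieves at least
the stated value $1/(1+m)$. Conversely, let $n$ be finite and
$\PoA(\gee_f^n)\ge\alpha$. By Lemma~\ref{lem:nec},
\[
f(2)\ge1-\chi=t,\qquad f(3)\ge2f(2)-\chi\ge\rho t.
\]
Take the weights of Lemma~\ref{lem:key}, and add weight $m$ on the type $(0,0,1)$.
This is feasible in \eqref{eq:LP} with objective $1+m$. Hence
$\PoS(\gee_f^n)\le1/(1+m)$.

If $\PoA(\gee_f^\infty)\ge\alpha$, the finite case gives
$\PoS(\gee_f^\infty)\le\PoS(\gee_f^n)\le Y(\alpha,n)$ for all finite $n\ge3$. By
Lemma~\ref{lem:rho}, the functions $\psi$ converge uniformly as $n\to\infty$ and have
difference quotients at least $1$. So the solutions of \eqref{eq:theta} converge to
the solution for $n=\infty$, and the upper bound passes to the limit.

\emph{Part (iv).} Let $f=f_\theta$, where now $\theta>0$. By \eqref{eq:tele} and
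$\chi_i\le\chi$, the $j$-th term of the supremum in \eqref{eq:Z} is at most
$jf(j+1)$. By \eqref{eq:const}, for $2\le j\le n$,
\[
(1+\theta)\big(m-(j-1)f(j)\big)=\big[\chi_j-(j-1)f(j)\big]
+\theta\big[F(j)-1-(j-1)f(j)\big].
\]
Both brackets are nonnegative. The first equals $f(2)-f(3)>0$ when $j=2$, and the
second is at least $f(2)-f(3)$ when $j\ge3$. So the supremum in \eqref{eq:Z} is
strictly smaller than $m$.
\done

\subsection{Proof of Lemma~\ref{lem:key}}

Apply von Neumann's minimax theorem to the matrix of Bernstein coefficients of
$D_2,\dots,D_n$. It then suffices to fix a probability vector $(\nu_0,\dots,\nu_M)$,
put $\ell(P)=\sum_b\nu_bP_b$, and prove
\begin{equation}\label{eq:goal}
\max_{2\le j\le n}\ell(D_j)\ge m.
\end{equation}
The functional $\ell$ is monotone for $\succeq$, and $\ell(p)+\ell(q)=\ell(1)=1$.
We will choose weights $y_j$, depending on $\ell$, for which $\ell(\sum_jy_jD_j)$ is
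nondecreasing in each of $f(2),\dots,f(n)$. This reduces the problem to the single
rule $(1,t,\rho t,0,\dots)$.

We use the following fact. If $\xi$ is a nonnegative function of the set
$S\subseteq[n]$ of switching agents and $\xi(\emptyset)=0$, then
\begin{equation}\label{eq:xi}
\E\xi/p=\sum_{S\ne\emptyset}\xi(S)p^{|S|-1}q^{n-|S|}\succeq0.
\end{equation}
We also record the following values, computed from \eqref{eq:D}:
\begin{equation}\label{eq:small}
\begin{aligned}
D_2&=pq+(p+2q^2)f(2)-q^2f(3),\\
D_3&=pf(2)+(1+q)f(3)&&(n=3),\\
D_3&=p^2q+(p^2+3pq^2)f(2)+\big(3q^2+p^2(1+3q)\big)f(3)-q^3f(4)&&(n\ge4).
\end{aligned}
\end{equation}

\head{Step 1: Reduction to nonnegative rules.}
Suppose that one of $f(1),\dots,f(n)$ is negative, and let $f(k+1)$ be the first
such entry. Then $3\le k<n$. Let $\tilde f$ agree with $f$ up to $k$ and vanish
afterwards. We have $D_j^f=D_j^{\tilde f}$ for $j<k$, and
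$D_k^f=D_k^{\tilde f}-f(k+1)q^k\succeq D_k^{\tilde f}$.

For $j>k$, realize $X_k$ and $X_j$ on the same $n$ agents so that $X_k\le X_j$
always. The partial sums $\tilde F$ of $\tilde f$ are nondecreasing and constant from
$k$ onwards. So \eqref{eq:xi}, with $\xi=\tilde F(X_j)-\tilde F(X_k)$, gives
$D_k^{\tilde f}\succeq D_j^{\tilde f}$. Hence \eqref{eq:goal} for $\tilde f$ implies
\eqref{eq:goal} for $f$. From now on $f\ge0$.

\head{Step 2: The weights.}
By \eqref{eq:param}, $m=t(1+\gamma\rho)$, where
\[
\gamma=\frac{1-\rho}{\rho(1+\theta)}=\frac{2+\theta-\rho_3(\theta)}{2(1+\theta)}.
\]
We claim that $1/2\le\gamma\le2/3$. The lower bound follows from $\rho_3\le1$. The
upper bound is equivalent to $3\rho_3(\theta)\ge2-\theta$, which is clear if $n=3$ or
$\theta\ge2$. Otherwise $\rho_4(\theta)\ge4/(6+\theta)\ge1/2$, and so
$3\rho_3(\theta)\ge9/(9/2+\theta)\ge2-\theta$.

The Bernstein coefficients of $q$ are $b/M$. Thus if $\ell(q)=0$, then $\ell$ is
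evaluation at $p=1$, and $\ell(D_3)=f(2)+f(3)\ge t(1+\rho)\ge m$. We may therefore
assume $\ell(q)>0$. Put
\[
\sigma=\frac{\ell(p)}{\ell(q)},\qquad
w=\begin{cases}1/3&\text{if }\sigma\le\theta,\\2/3&\text{if }\sigma>\theta.\end{cases}
\]
Define a probability vector $(y_2,\dots,y_n)$ by $y_j=T_j-T_{j+1}$, where
\[
T_2=1,\qquad T_3=w,\qquad T_{j+1}=\frac{\rho_j(\sigma)}{j}\,T_j\quad(3\le j<n),
\qquad T_{n+1}=0.
\]
For $2\le j<n$, these definitions and \eqref{eq:rho} give
\begin{equation}\label{eq:dual}
(j+1)y_{j+1}+\sigma T_{j+1}-\one[j=n-1]\,y_n
=\big(j+1+\sigma-\rho_{j+1}(\sigma)\big)T_{j+1}
=\Big(\frac j{\rho_j(\sigma)}-1\Big)T_{j+1}.
\end{equation}
For $j\ge3$ the right side equals $y_j$. Consequently
\begin{equation}\label{eq:decay}
y_j\ge jy_{j+1}\quad(3\le j<n),\qquad T_3\le\tfrac32y_3,\qquad
\tfrac12T_3\le y_2\le2T_3,
\end{equation}
where the last pair of inequalities comes from the choice of $w$.

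\head{Step 3: Monotonicity in the rule.}
We have $\sum_jy_jD_j=\sum_{i=1}^nf(i)c_i$, where
\[
c_i=\frac1p\sum_jy_j\big(\one[j\ge i]-\Pr(X_j\ge i)\big).
\]
We show that $\ell(c_i)\ge0$ for all $i\ge2$. By \eqref{eq:xi}, each term with
$j\ge i$ is $\succeq0$. In particular $c_2\succeq0$. If $n\ge4$, then
\eqref{eq:small} and \eqref{eq:decay} give $c_3\succeq(3y_3-y_2)q^2\succeq0$. If
$n=3$, the identity $1+q=2q^2+p(1+2q)$ gives $c_3\succeq(2y_3-y_2)q^2\succeq0$.

Now let $4\le i\le n$ and $d=i-1\ge3$. For the rest of this step we regard
polynomials as functions of $q$. Let $\beta_j(q)=\binom jdq^dp^{j-d}$ for $j\ge d$,
and $\beta_j=0$ for $j<d$. Then
\[
\Pr(X_j\ge i)=\Pr(\Bin(j,q)\ge i)+p\,\beta_{\min\{j,n-1\}},\qquad
\frac{\rm d}{{\rm d}q}\Pr(\Bin(j,q)\ge i)=j\beta_{j-1}.
\]
Together with \eqref{eq:dual}, this yields
\begin{equation}\label{eq:ci}
c_i=\frac1p\int_q^1H-H-\sigma R,\qquad
H=\sum_{j=d}^M(j+1)y_{j+1}\beta_j,\qquad R=\sum_{j=d}^MT_{j+1}\beta_j.
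\end{equation}
Note that $\int_0^1H=R(1)=T_i$, and that the Bernstein coefficients $H_0$ and $R_0$
vanish. For any $P$ of degree at most $M$,
\begin{equation}\label{eq:bern}
(qP')_b=b(P_b-P_{b-1}),\qquad
\Big(\frac1p\int_q^1P\Big)_b=\frac{P_b+\dots+P_M}{M-b+1},
\end{equation}
as one checks on the Bernstein basis.

Both $H$ and $R$ have the form $P=\sum_{j=d}^Mz_j\beta_j$ with $z_j\ge0$ and
$(j+1)z_{j+1}\le2z_j$, where $z_{M+1}=0$. For $H$ this follows from
\eqref{eq:decay}, and for $R$ from the definition of $T_j$. Since
$q\beta_j'=d\,\beta_j-jq\beta_{j-1}$ and $d-1\ge2$,
\[
qP'-P=\sum_{j=d}^M\big((d-1)z_j-(j+1)z_{j+1}\big)\beta_j
+\sum_{j=d}^{M-1}(j+1)z_{j+1}\,p\beta_j\succeq0.
\]
By \eqref{eq:bern}, the sequences $H_b/b$ and $R_b/b$, $1\le b\le M$, are therefore
nondecreasing. For $R$ this gives $R_b\le(b/M)R_M$, that is, $R\preceq qT_i$.

For $H$, the $b$-th coefficient of $\frac1p\int_q^1H-p\int_0^1H$ is
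\[
\frac{H_b+\dots+H_M}{M-b+1}-\frac{M-b}{M}\cdot\frac{H_0+\dots+H_M}{M+1}.
\]
It equals $0=H_0$ when $b=0$. For $b\ge1$, each $H_k$ enters with a nonnegative
coefficient if $k\ge b$, and with a nonpositive one if $k<b$. Replacing every $H_k$ by
$kH_b/b$ thus cannot increase the expression, and turns it into
\[
\frac{H_b}{b}\Big(\frac{b+M}2-\frac{M-b}2\Big)=H_b.
\]
So $\frac1p\int_q^1H-H\succeq pT_i$. Now \eqref{eq:ci} gives
$c_i\succeq(p-\sigma q)T_i$, and $\ell(c_i)\ge0$ by the definition of $\sigma$.

Since $f$ dominates $g=(1,t,\rho t,0,\dots)=t\,(3-\rho,1,\rho,0,\dots)$ entrywise, we
conclude that
\begin{equation}\label{eq:step3}
\ell\Big(\sum_jy_jD_j^f\Big)\ge\ell\Big(\sum_jy_jD_j^g\Big).
\end{equation}

\head{Step 4: Reduction to $p=0$ and $p=1$.}
Return to the variable $p$, and let
\[
\Delta_j=\big(D_j^g-qD_j^g(0)-pD_j^g(1)\big)/t.
\]
We show that $\sum_jy_j\Delta_j\succeq0$. By \eqref{eq:small}, $\Delta_2=pq$. If $n=3$,
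then $\Delta_3=0$ and we are done. Let $n\ge4$, so that $\rho\le5/8$. Then
\eqref{eq:small} gives
\[
\Delta_3=pq(2-4\rho+2\rho p)\succeq(2-4\rho)pq.
\]
For $4\le j\le n$ we have $D_j^g(0)=0$, $D_j^g(1)=t(1+\rho)$, and
\[
D_j^g\succeq D_{(j-1,1,0)}^g=t\big((1+\rho)p^{j-2}+\rho(j-1)p^{j-3}q\big).
\]
Indeed, the two polynomials coincide for $j=n$. For $j<n$ their difference is
$q\,\E[g(B+1)-g(B+2)]$ with $B=\Bin(j-1,q)$, which is $\succeq0$ because $g$ is
nonincreasing. With $s=j-4$ it follows that
\[
\Delta_j\succeq pq\,K_s,\qquad K_s=\rho(s+3)p^s-(1+\rho)\sum_{k=0}^sp^k.
\]
Here $K_0=2\rho-1$. For $s\ge1$,
\[
K_s+s+1=(1-\rho)\sum_{k=0}^s(1-p^k)+\rho\sum_{k=0}^s(1-p^k)(1-p^{s-k})+2\rho p^s.
\]
As $1-p^k=q(1+\dots+p^{k-1})$, this shows that $\Delta_j\succeq-(j-3)pq$ for $j\ge5$.

By \eqref{eq:decay}, we have $y_2\ge\frac12\sum_{j\ge3}y_j$, $y_3\ge3y_4$, and
$y_j\le4^{4-j}y_4$ for $j\ge5$. Hence $\sum_jy_j\Delta_j\succeq Cpq$, where
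\[
C=\Big(\frac52-4\rho\Big)y_3+\Big(2\rho-\frac12\Big)y_4
-\sum_{j\ge5}\Big(j-\frac72\Big)y_j\ge\Big(7-10\rho-\frac{11}{18}\Big)y_4\ge0.
\]
We used $\rho\le5/8$ and $\sum_{s\ge1}(s+\frac12)4^{-s}=11/18$.

\head{Step 5: Evaluation.}
Let $A_0=\sum_jy_jD_j^g(0)$ and $A_1=\sum_jy_jD_j^g(1)$. By \eqref{eq:step3} and
Step~4,
\[
\max_j\ell(D_j^f)\ge\ell(qA_0+pA_1)=\frac{A_0+\sigma A_1}{1+\sigma}.
\]
We have $A_0/t=(1-w)(2-\rho)+(3-\one[n=3])\rho y_3$ and $A_1/t=1+w\rho$. Using
\eqref{eq:dual} with $j=2$, and then $\rho\psi(\theta)=2$, we find
\[
\frac{A_0+\sigma A_1}t=(1-w)(2-\rho)+\sigma+\rho w(\psi(\sigma)-1)
=2-\rho+\sigma+\rho w\big(\psi(\sigma)-\psi(\theta)\big).
\]
On the other hand, $(1+\sigma)m/t=2-\rho+\sigma+\rho\gamma(\sigma-\theta)$. It remains
to check that
\[
w\big(\psi(\sigma)-\psi(\theta)\big)\ge\gamma(\sigma-\theta),
\]
for which we use Lemma~\ref{lem:rho}(ii). If $\sigma>\theta$, the left side is at least
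$\frac23(\sigma-\theta)$, and $\gamma\le\frac23$. If $\sigma\le\theta$, it is at least
$-\frac49(\theta-\sigma)$, and $\gamma\ge\frac12>\frac49$. This proves \eqref{eq:goal}.
\done

\section{Conclusions}

We have determined the anarchy--stability frontier of maximum coverage games for
arbitrary action sets and every number of agents. Allowing agents to select several
resources leaves the single-selection frontier unchanged up to a price of anarchy of
$3/5$. With three or more agents, it strictly lowers the frontier between that point
and the optimal price of anarchy. The rules attaining the frontier deliver their
stability guarantee at every potential maximizer.

The worst-case games in the Appendix have very large action sets. We have not
determined the frontier when the number of agents and the number of actions are both
bounded. The construction uses little that is specific to coverage, so it may also
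help to close the gap left in \cite{cpm} for congestion games.

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:pos}}

Call a game with $n$ agents and actions labelled $0,1$ \emph{symmetric} if its
potential depends only on the number $h$ of agents that play $1$. We then write the
potential as $\phi(h)$. Let $W^0$ and $W^1$ be the welfare of the all-$0$ and all-$1$
allocations.

\begin{lemma}\label{lem:tree}
Let $G\in\gee_f^n$ be symmetric, with $W^1>0$ and $\phi(h)<\phi(0)$ for $1\le h\le n$.
For every integer $L\ge0$ there is a game $G'\in\gee_f^n$ with a unique equilibrium and
\[
\PoS(G')\le\Big(1+\frac{n^2}{L+1}\Big)\frac{W^0}{W^1}.
\]
\end{lemma}

\pf{Lemma~\ref{lem:tree}}
We place copies of $G$ on the nodes of an $n$-ary tree. Along an edge labelled $i$,
agent $i$ makes a fresh choice while the other agents keep theirs. Beyond depth $L$,
every fresh choice is forced to be $0$.

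\emph{Construction.} Consider finite words over the alphabet $[n]$. For a word $u$ and
an agent $i$, let $\pi_i(u)$ be the longest prefix of $u$ that ends in $i$, or the empty
word if $i$ does not occur in $u$. An action of agent $i$ in $G'$ specifies a bit
$z_i(u)$ for every word $u$ of length $|u|\le L$ that is empty or ends in $i$. All bit
vectors are allowed. For longer words set $z_i(u)=0$.

Call $u$ \emph{live} if $|\pi_i(u)|\le L$ for some $i$. For each live word $u$, take a
separate copy of the resources of $G$, with values multiplied by the weight $n^{-|u|}$.
In that copy, agent $i$ selects its action labelled $z_i(\pi_i(u))$.

The words of length at most $L$ are live and have total weight $L+1$. A word of length
$L+s$, $s\ge1$, is live only if its last $s$ letters miss some agent. So the remaining
live words have total weight at most $\sum_{s\ge1}n(1-1/n)^s\le n^2$. There are finitely
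many bits, and in each copy an agent either reads one of them or is forced to play $0$.
Merge any two copies in which every agent follows the same instruction, adding their
weights. This changes no utility, potential or welfare, and leaves finitely many
resources. Hence $G'\in\gee_f^n$. We continue to compute with the unmerged copies; all
sums below converge absolutely.

\emph{Equilibria.} Consider an allocation in which some bit equals $1$. Among all such
bits of all agents, choose $z_i(u)=1$ with $|u|$ maximal. Let $S$ be the set of agents
that play $1$ in copy $u$, and let $h=|S|$. Note that $i\in S$.

The bit $z_i(u)$ is read exactly in the copies $uu'$ where the word $u'$ does not contain
$i$. All these copies are live. By the maximality of $|u|$, an agent that occurs in $u'$
plays $0$ in copy $uu'$. Every other agent plays as in copy $u$. So the number of agents
playing $1$ in copy $uu'$ is the number $h(u')\in\{1,\dots,h\}$ of members of $S$ that
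do not occur in $u'$.

Let $\mu_k$ be the sum of $n^{-|u'|}$ over the words $u'$ that avoid $i$ and have
$h(u')=k$. It is finite, since $\sum_k\mu_k=\sum_{s\ge0}(1-1/n)^s=n$. Splitting by the
last letter of $u'$ gives
\[
\mu_h=1+\frac{n-h}n\mu_h,\qquad
\mu_k=\frac{n-k}n\mu_k+\frac kn\mu_{k+1}\quad(1\le k<h).
\]
The last term arises because, when $k+1$ members of $S$ remain, the next letter may be any
of them except $i$. It follows that $\mu_k=n/h$ for all $k$. Changing $z_i(u)$ to $0$
therefore changes the potential of $G'$ by
\[
n^{-|u|}\sum_{k=1}^h\mu_k\big(\phi(k-1)-\phi(k)\big)
=n^{-|u|}\,\frac nh\,\big(\phi(0)-\phi(h)\big)>0.
\]
This is a profitable deviation for agent $i$. Since an equilibrium exists, the allocation
with all bits equal to $0$ is the unique one.

\emph{Welfare.} The equilibrium has welfare at most $(L+1+n^2)W^0$. Setting all bits to
$1$ gives welfare at least $(L+1)W^1$.
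\done

\pf{Theorem~\ref{thm:pos}}
The inequality $\PoS(\gee_f^n)\ge\PoP(\gee_f^n)$ holds game by game. For the converse,
let $a$ maximize the potential of some $G\in\gee_f^n$. After adding agents whose only
action is empty, we may assume that $G$ has exactly $n$ agents.

Leave agent $i$ two actions. Action $0$ is $a_i$ together with a new private resource of
value $\varepsilon>0$, and action $1$ is $a_i^{\rm opt}$. The all-$0$ allocation is now
the unique potential maximizer. Take $n!$ disjoint copies of this game, one for each
permutation of the agents' roles, and require each agent to use the same label in all
copies. The resulting game is symmetric, satisfies $\phi(h)<\phi(0)$ for $h\ge1$, and has
$W^0/W^1=(W(a)+n\varepsilon)/W(a^{\rm opt})$. Lemma~\ref{lem:tree}, with $L\to\infty$ and
$\varepsilon\to0$, gives $\PoS(\gee_f^n)\le W(a)/W(a^{\rm opt})$. This proves the first
equality.

For the second equality, return to the original game $G$ and label $a$ by $0$ and
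$a^{\rm opt}$ by $1$. Let $y_\tau$ be the total value of the resources of type $\tau$, and
let $a^S$ be the allocation in which exactly the agents in $S$ play $1$. Then
\begin{equation}\label{eq:expand}
\sum_\tau y_\tau D_\tau=\sum_{\emptyset\ne S\subseteq[n]}
\big(\Phi(a^\emptyset)-\Phi(a^S)\big)p^{|S|-1}q^{n-|S|},
\end{equation}
which is $\succeq0$. So $cy$ is feasible in \eqref{eq:LP} whenever $c>0$ and $cW(a)\le1$,
and its objective is $cW(a^{\rm opt})$. Hence $\PoP(\gee_f^n)\ge1/V$.

Conversely, let $y$ be feasible with positive objective. For each type $(k,x,l)$ and each
ordered triple of disjoint subsets of $[n]$ of sizes $k,x,l$, create one resource. Put it
in action $0$ of the agents in the first two subsets, and in action $1$ of the agents in
the last two. Divide the value $y_\tau$ equally among the resources of type $\tau$. This
game is symmetric, and \eqref{eq:expand} becomes
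\[
\sum_\tau y_\tau D_\tau=\sum_{h=1}^n\binom nh\big(\phi(0)-\phi(h)\big)p^{h-1}q^{n-h}.
\]
By uniqueness of the Bernstein expansion, feasibility gives $\phi(h)\le\phi(0)$ for all
$h$. Thus the all-$0$ allocation maximizes the potential. Its welfare is at most $1$, while
$W^1$ equals the objective. Hence $\PoP(\gee_f^n)\le1/V$.
\done

\end{document}
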